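\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs,enumitem,mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\conv}{conv}
\newcommand{\seq}{\subseteq}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\AV}{\textup{AV}}
\newcommand{\LOP}{\textup{LOP}}
\newcommand{\probe}{\textup{\texttt{probe}}}
\newenvironment{algo}[2]{\begin{mdframed}[nobreak=true,skipabove=8pt,skipbelow=4pt]\noindent\textbf{#1} (\textit{#2}).\ }{\end{mdframed}}

\begin{document}

\title{Traversing 0/1-polytopes with two queries per vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fink, Hlad\'ik, Merino, Mi\v{c}ka and M\"utze showed that a Hamilton path on the skeleton of a 0/1-polytope $\conv(X)$, $X\seq\{0,1\}^n$, can be computed by solving $4|X|-3$ linear optimization problems over~$X$.
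We strengthen this result in three ways.
First, we reduce the number of queries to~$2|X|-1$, and we prove that as a function of~$|X|$ this is exactly optimal for deterministic algorithms, even if they may use arbitrary real weights and list~$X$ in any order.
Second, we show that optimization is not needed: it suffices that each query returns some other vertex that agrees with a given vertex on given coordinates.
Hence Hamilton paths can be computed with polynomial delay whenever the vertices with prescribed coordinates can be listed with polynomial delay, which includes many polytopes over which optimization is NP-hard.
Third, we give another algorithm whose \emph{worst-case} delay is four optimization queries, with linear space and without preprocessing.
The previous worst-case bound of $\cO(\log n)$ queries, due to Merino and M\"utze, turns out to be optimal for the genlex orderings used by the earlier algorithms.
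Applications include Hamilton paths with linear amortized delay on the polytopes of maximum matchings, cuts, and solutions of 2-CNF formulas.
\end{abstract}

\maketitle

\section{Introduction}

Many families of combinatorial objects, such as the spanning trees, matchings or cuts of a graph, are naturally encoded by a set~$X\seq\{0,1\}^n$ of indicator vectors.
The convex hull~$\conv(X)$ is called a \emph{0/1-polytope}, and the graph of its vertices and edges is its \emph{skeleton}.
Edges of the skeleton typically correspond to elementary modifications of the objects.
For instance, two perfect matchings are adjacent if their symmetric difference is a single cycle.
A \emph{Hamilton path} on the skeleton is therefore a \emph{combinatorial Gray code}~\cite{Mut23} for the objects, and Naddef and Pulleyblank~\cite{NP84} proved that every 0/1-polytope has one.

We study how fast such a path can be computed.
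The set~$X$ is usually of exponential size, so an algorithm receives only one vertex~$\tx\in X$, and it learns about the others through \emph{queries} to a subroutine.
The \emph{amortized delay} of the algorithm is its total running time divided by~$|X|$.
Its \emph{worst-case delay} is the longest time that passes before the first visit of a vertex, between two consecutive visits, or after the last visit.
If the time before the first visit is exempted, we say so explicitly and call it \emph{preprocessing}.

\subsection{The earlier algorithms}

Merino and M\"utze~\cite{MM24} used as a subroutine \emph{linear optimization with prescription}~(\LOP{}), that is, minimizing a linear function over the elements of~$X$ that take prescribed values on some coordinates.
Their algorithm needs only the weights $-1,0,+1$, and its worst-case delay is $\cO(\log n)$ queries.
Fink, Hlad\'ik, Merino, Mi\v{c}ka and M\"utze~\cite[Theorem~4]{FHM26} computed the same path with $4|X|-3$ queries in total.
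Their bound is amortized, and $\Theta(n)$ queries may be spent on a single step.
They point out that buffering can even out the delay at the expense of time and memory (cf.~\cite{CS21}).
Both algorithms produce a \emph{genlex} listing, i.e., one in which the bitstrings with any given suffix are consecutive.

In both algorithms, adjacency is guaranteed by moving to a vertex of minimum Hamming distance in a suitable face, so the general bounds are useful only if optimization over~$X$ is tractable.
Cardinal, Herkenrath, M\"utze and Verciani~\cite{CHMV26} recently overcame this restriction for the independent set polytope by a rule specific to independent sets.
They obtained amortized delay~$\cO(n)$ for this polytope, and also for the matching, chain and order polytopes.

\subsection{Our results}

We present two algorithms, which are compared to the earlier ones in Table~\ref{tab:comp}.

\begin{table}[t]
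\caption{Algorithms for Hamilton paths on arbitrary 0/1-polytopes.
Delays are counted in queries, and all \LOP{} queries have weights in $\{-1,0,+1\}$.}
\label{tab:comp}
\small
\begin{tabular}{lllll}
\toprule
Algorithm & Query & Total & Worst-case delay & Extra space \\ \midrule
\cite{MM24} & \LOP & $\cO(|X|\log n)$ & $\cO(\log n)$ & $\cO(n)$ words \\
\cite{FHM26} & \LOP & $4|X|-3$ & $\cO(n)$ & $\cO(n)$ words \\
B (Theorem~\ref{thm:main}) & \AV{} or \LOP & $2|X|-1$ & $2$, with preprocessing $n+1$ & $\cO(n)$ bitstrings \\
W (Theorem~\ref{thm:worst}) & \LOP & $\leq 4|X|-3$ & $4$ & $\cO(n)$ words \\
\bottomrule
\end{tabular}
\end{table}

Algorithm~B only asks for \emph{another vertex}~(\AV{}): given a vertex and a set of coordinates, find any other vertex that agrees with it on those coordinates, or report that there is none.
One optimization with weights~$\pm1$ answers such a query, but \AV{} is often much easier.
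The algorithm computes a Hamilton path with exactly $2|X|-1$ queries (Theorem~\ref{thm:main}).
This number cannot be lowered for any value of~$|X|$, not even for deterministic algorithms that optimize with arbitrary real weights and ignore adjacency (Theorem~\ref{thm:lower}).
The hypothesis is best possible as well, in the sense that \AV{} is solvable in polynomial time if and only if all faces obtained by prescribing coordinates can be traversed with polynomial delay (Corollary~\ref{cor:equiv}).

Algorithm~W works under the same hypothesis as the main theorem of~\cite{FHM26}, and it turns the amortized bound of four queries per vertex into a worst-case bound, with no preprocessing and no buffer (Theorem~\ref{thm:worst}).
It thus removes the factor~$\log n$ from the worst-case delay in~\cite{MM24}.
Its output is not genlex in general, and it does use optimization.
Both are unavoidable: a deterministic algorithm needs $\Omega(\log n)$ queries to reach even the second vertex if its output must be genlex, and also if it is restricted to \AV{} queries (Theorem~\ref{thm:log}).
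In particular, no buffering technique gives the algorithm of~\cite{FHM26} a worst-case delay of $\cO(1)$ queries without preprocessing.

Apart from the order in which it treats subproblems, Algorithm~B is the classical \emph{binary partition} method: find a second solution, and branch on a coordinate in which the two solutions differ (see Hamacher and Queyranne~\cite{HQ85}, Fukuda and Matsui~\cite{FM94}, and Uno~\cite{Uno97}).
For listing~$X$ in no particular order, the count $2|X|-1$ is implicit in that method.
Our contribution is that a Hamilton path costs no additional query.
Algorithm~W builds on the interval splitting of~\cite{MM24,FHM26}.
Its new ingredients are an order of the coordinates that changes over time, and a way to return to vertices that were skipped.

Two gaps remain.
The lower bound $2|X|-1$ for \LOP{} queries uses sets~$X$ that are small compared to~$n$, whereas for \AV{} queries we also prove it for $|X|=2^{n-1}$.
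Moreover, without preprocessing we only know that the optimal worst-case delay lies between two and four \LOP{} queries.

\subsection{Outline of this paper}

Section~\ref{sec:algo} describes the two algorithms and proves that they are correct.
Section~\ref{sec:opt} bounds their delay, and Section~\ref{sec:lower} contains the lower bounds.
Applications and open questions follow in Sections~\ref{sec:appl} and~\ref{sec:open}.

\section{The algorithms}
\label{sec:algo}

\subsection{Preliminaries}

We write $[\alpha,\gamma]:=\{\alpha,\ldots,\gamma\}$, which is empty if $\alpha>\gamma$, and $[\gamma]:=[1,\gamma]$.
We abbreviate $S\setminus\{s\}$ to~$S-s$ and $S\cup\{s\}$ to~$S+s$.
For $x,y\in\{0,1\}^n$ let $\Delta(x,y):=\{i\in[n]\mid x_i\neq y_i\}$, so $d(x,y):=|\Delta(x,y)|$ is the Hamming distance.
The word \emph{closest} always refers to this distance.
For $I\seq[n]$, the string~$x\oplus I$ arises from~$x$ by flipping the bits at the positions in~$I$.
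We often use that for a fixed bitstring~$a$, the function $v\mapsto|v_i-a_i|=a_i+(1-2a_i)v_i$ on~$\{0,1\}^n$ is affine.

Fix $X\seq\{0,1\}^n$.
We call the elements of~$X$ \emph{vertices}, and we identify each face of~$\conv(X)$ with its set of vertices.
For $a\in\{0,1\}^n$ and $I\seq[n]$ we define
\[ Q(a,I):=\{v\in\{0,1\}^n\mid\Delta(a,v)\seq I\} \quad\text{and}\quad F(a,I):=X\cap Q(a,I). \]
Thus $F(a,I)$ is the face in which the coordinates outside of~$I$ are prescribed as in~$a$.
For an interval $J=[\alpha,\gamma]$ we define, as in~\cite{FHM26},
\[ X(a,J):=F(a,[\gamma])\setminus F(a,[\alpha-1]). \]
These are the vertices whose rightmost difference from~$a$ lies in~$J$.
This set depends only on the bits of~$a$ in~$[\alpha,n]$, and we do not require that~$a\in X$.

\subsection{Pyramids and fibers}

All adjacencies in this paper come from the familiar fact that the apex of a pyramid is adjacent to every vertex of its base.

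\begin{lemma}
\label{lem:pyramid}
Let $Y\seq X$ be a face, and suppose that $y$ is the only vertex of~$Y$ whose $j$th bit equals~$y_j$.
Then $y$ is adjacent to every $x\in Y-y$.
\end{lemma}

\begin{proof}
The affine function $v\mapsto d(x,v)-d(x,y)\,|v_j-x_j|$ vanishes at~$x$ and~$y$ and is positive on the rest of~$Y$.
Hence $\{x,y\}$ is a face of~$Y$, and thus of~$\conv(X)$.
\end{proof}

For Algorithm~W we need a version of this lemma in which the pyramid appears only after projecting out a set~$K$ of coordinates.
The \emph{fibers} of this projection are the faces~$F(a,K)$, $a\in X$.
The last step of the following proof is the minimum distance criterion of \cite[Proposition~2.3]{NP84} and \cite[Lemma~14]{MM24}.

\begin{lemma}
\label{lem:fiber}
Let $a\in X$, $K\seq S\seq[n]$ and $j\in S\setminus K$ be such that $F(a,S-j)=F(a,K)$.
Let $c\in F(a,S)$ with $c_j\neq a_j$.
If $x$ lies in one of the fibers $F(a,K)$ and $F(c,K)$, and $x'$ is a closest vertex to~$x$ in the other one, then $x$ and~$x'$ are adjacent.
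\end{lemma}

\begin{proof}
Write $\delta_i(v):=|v_i-a_i|$.
By assumption, the inequalities $0\leq\delta_i\leq\delta_j$ hold on~$F(a,S)$ for all $i\in S\setminus K$.
Let $D:=\Delta(a,c)\setminus K$, and note that $j\in D$.
The equations $\delta_i=\delta_j$ for $i\in D$ and $\delta_i=0$ for $i\in S\setminus(K\cup D)$ therefore define a face of~$F(a,S)$.
Its vertices with $\delta_j=0$ form~$F(a,K)$, and those with $\delta_j=1$ form~$F(c,K)$.

Let $Y$ be the intersection of this face with $F(x,\Delta(x,x'))$.
A vertex $v\in Y$ with $v_j=x'_j$ lies in the same fiber as~$x'$ and satisfies $\Delta(x,v)\seq\Delta(x,x')$, so $v=x'$ by the choice of~$x'$.
As $x\in Y$, Lemma~\ref{lem:pyramid} applies.
\end{proof}

\subsection{Traversal without optimization}

Algorithm~B maintains a \emph{current face}~$F(y,I)$ and a stack~$U$ of faces that remain to be traversed, each stored as a pair~$(z,I')$ that represents~$F(z,I')$.
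The variable~$x$ holds the last visited vertex.
As long as the current face has two vertices, it is split along a coordinate in which they differ.
The essential rule is that \emph{the half that agrees with~$x$ is treated first}.
For $X=\{0,1\}^n$ and a fixed order of the coordinates, this rule gives the binary reflected Gray code.

\begin{algo}{Algorithm~B}{Traversal by reflected binary partition}
Given a vertex $\tx\in X$, this algorithm visits the vertices of $\conv(X)$ along a Hamilton path that starts at~$\tx$.
\begin{enumerate}[label={\bfseries B\arabic*.},leftmargin=9mm,noitemsep,topsep=3pt]
\item{} [Initialize] Set $x\gets\tx$, $y\gets\tx$, $I\gets[n]$, and let $U$ be empty.
\item{} [Another vertex] If $F(y,I)=\{y\}$, goto~B4.
Otherwise pick any $z\in F(y,I)-y$.
\item{} [Split] Pick any $j\in\Delta(y,z)$.
If $y_j\neq x_j$, exchange $y$ and~$z$.
Set $I\gets I-j$, push~$(z,I)$ onto~$U$, and goto~B2.
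\item{} [Visit] Set $x\gets y$ and visit~$x$.
\item{} [Next face] If $U$ is empty, stop.
Otherwise pop $(y,I)$ from~$U$ and goto~B2.
\end{enumerate}
\end{algo}

The vertex at which the algorithm enters a new face need not be closest to~$x$.
It is nevertheless a neighbor of~$x$, because the splits leading to it exhibit it as the apex of a pyramid.

\begin{theorem}
\label{thm:algoB}
Let $X\seq\{0,1\}^n$ and $\tx\in X$.
For all choices in steps~\textup{B2} and~\textup{B3}, Algorithm~\textup{B} computes a Hamilton path on the skeleton of~$\conv(X)$ that starts at~$\tx$.
\end{theorem}

\begin{proof}
Step~B3 partitions the current face into two nonempty faces.
Hence, whenever step~B2 is reached, the current face and the faces on the stack partition the set of unvisited vertices into nonempty parts.
Each split decreases~$|I|$, so step~B4 is reached after at most~$n$ splits.
It follows that every vertex is visited exactly once.
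Before the first visit we have $y=x=\tx$ throughout, so $\tx$ is visited first.

Every later visit follows a pop.
Consider the execution of step~B3 that pushed the popped entry, and let $y,z,I,j$ denote the values at the end of that step.
Thus $F(y,I+j)$ was split into~$F(y,I)$ and~$F(z,I)$.
While $(z,I)$ is on the stack, the current face is contained in~$F(y,I)$.
As a pop is immediately preceded by a visit, the last visited vertex~$x$ lies in~$F(y,I)$ when $(z,I)$ is popped.

Let $D\seq I$ be the set of coordinates used for splitting between this pop and the next visit.
Each of these splits keeps the half that agrees with~$x$.
The next visited vertex~$x'$ is therefore the only vertex of~$F(z,I)$ that agrees with~$x$ on~$D$.
In other words, $x'$ is the only vertex of the face $F(x,(I+j)\setminus D)$ whose $j$th bit differs from~$x_j$.
By Lemma~\ref{lem:pyramid}, it is adjacent to~$x$.
\end{proof}

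\subsection{Traversal without waiting}

Algorithm~B may split many times before it visits a vertex.
Similarly, a genlex algorithm must find the shortest prefix that can be changed before it can move.
Algorithm~W avoids this by moving immediately and collecting the skipped vertices afterwards.

Suppose that the task is to visit~$X(b,[\alpha,\gamma])$, and that we know a position $j\in[\alpha,\gamma]$ at which some vertex of this set differs from~$b$.
Among all $y\in F(b,[\gamma])$ with $y_j\neq b_j$, choose one for which $D:=\Delta(b,y)\cap[\alpha,\gamma]$ is smallest.
Relabel the coordinates within~$[\alpha,\gamma]$ so that $D=[\alpha,\beta]$ and~$j=\beta$.
Every $v\in F(y,[\beta-1])$ satisfies $v\in F(b,[\gamma])$, $v_\beta\neq b_\beta$ and $\Delta(b,v)\cap[\alpha,\gamma]\seq D$.
By the choice of~$y$ the last inclusion is an equality, so
\begin{equation}
\label{eq:apex}
F(y,[\beta-1])=F(y,[\alpha-1]).
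\end{equation}
The left-hand side equals~$X(b,[\beta,\beta])$, and we obtain the partition
\begin{equation}
\label{eq:partition}
X(b,[\alpha,\gamma])=F(y,[\alpha-1])\,\sqcup\,X(b,[\alpha,\beta-1])\,\sqcup\,X(b,[\beta+1,\gamma]).
\end{equation}
We call these sets the \emph{fiber}, the \emph{inner part} and the \emph{outer part}, and we visit them in this order.
A genlex listing would have to begin with the inner part.
We may postpone it because, by~\eqref{eq:apex} and Lemma~\ref{lem:fiber}, every vertex of~$F(y,[\alpha-1])$ has a neighbor in every fiber~$F(c,[\alpha-1])$ with $c$ in the inner part.

The stack~$U$ now holds triples $(J,j,f)$ consisting of an interval~$J$, a position~$j\in J$ as above, and a bit~$f$ that marks inner parts.
The string~$b$ is not stored, as its relevant bits can be recovered from the current vertex.
Only nonempty parts are pushed, so every iteration yields a new vertex.
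Relabelings apply to~$X$ and to all bitstrings held in variables.
They are implemented by maintaining one permutation of~$[n]$, which translates queries and output to the original coordinates.

\begin{algo}{Algorithm~W}{Traversal with constant worst-case delay}
Given a vertex $\tx\in X$, this algorithm visits the vertices of $\conv(X)$ along a Hamilton path that starts at~$\tx$.
\begin{enumerate}[label={\bfseries W\arabic*.},leftmargin=10mm,noitemsep,topsep=3pt]
\item{} [Initialize] Set $x\gets\tx$, let $U$ be empty, and call $\probe(x,[1,n],0)$.
\item{} [Visit] Visit~$x$.
\item{} [Next interval] If $U$ is empty, stop.
Otherwise pop $([\alpha,\gamma],j,f)$ from~$U$.
Set $b\gets x$ if $f=0$, and $b\gets x\oplus[\alpha,\gamma+1]$ if $f=1$.
\item{} [Next fiber] Pick $y\in F(b,[\gamma])$ with $y_j\neq b_j$ such that $D:=\Delta(b,y)\cap[\alpha,\gamma]$ has minimum size.
Set $\beta\gets\alpha+|D|-1$, and relabel the coordinates within~$[\alpha,\gamma]$ so that $D=[\alpha,\beta]$ and~$j=\beta$.
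\item{} [Enter fiber] If $\alpha=1$ or $F(y,[\alpha-1])=\{y\}$, set $x\gets y$ and $k\gets0$.
Otherwise pick $z\in F(y,[\alpha-1])-y$ and $k\in\Delta(y,z)$, and replace~$x$ by a closest vertex to~$x$ in~$F(y,[\alpha-1])$.
\item{} [Update~$U$] Call $\probe(b,[\beta+1,\gamma],0)$ and then $\probe(b,[\alpha,\beta-1],1)$.
If $k>0$, push $([1,\alpha-1],k,0)$ onto~$U$.
Goto~W2.
\end{enumerate}
\end{algo}

\begin{algo}{Function~$\probe(b,J,f)$}{Push a part if it is nonempty}
If $X(b,J)\neq\emptyset$, pick any $v\in X(b,J)$ and $i\in\Delta(b,v)\cap J$, and push $(J,i,f)$ onto~$U$.
\end{algo}

\begin{theorem}
\label{thm:algoW}
Let $X\seq\{0,1\}^n$ and $\tx\in X$.
For all choices it makes, Algorithm~\textup{W} computes a Hamilton path on the skeleton of~$\conv(X)$ that starts at~$\tx$.
\end{theorem}

\begin{proof}
An \emph{iteration} consists of steps W3--W6 and the subsequent visit.
The \emph{phase} of a stack entry consists of the iteration that pops it, followed by the phases of the entries pushed in that iteration.
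We call an entry $([\alpha,\gamma],j,f)$ \emph{valid} if, when it is popped, the strings $x$ and~$b$ in step~W3 satisfy the following:
\begin{enumerate}[label=(V\arabic*),noitemsep,topsep=3pt]
\item $j\in[\alpha,\gamma]$, and some vertex of~$F(b,[\gamma])$ differs from~$b$ at position~$j$;
\item if $f=1$, then $\gamma<n$ and $F(x,[\gamma])=F(x,[\alpha-1])$.
\end{enumerate}
We claim that the phase of a valid entry visits precisely the vertices of~$X(b,[\alpha,\gamma])$, each once and each adjacent to the vertex visited before it, and that it relabels coordinates only within~$[\gamma]$.
This implies the theorem: if $X\neq\{\tx\}$, then step~W1 pushes a valid entry, and $X(\tx,[1,n])=X-\tx$.

We prove the claim by induction on $|X(b,[\alpha,\gamma])|$.
By~(V1), the vertex~$y$ in step~W4 exists.
The relabeling in this step affects neither the set~$X(b,[\alpha,\gamma])$ nor~(V2), and afterwards \eqref{eq:apex} and~\eqref{eq:partition} hold.
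Let $x$ and~$x'$ be the current vertex before and after step~W5.
In all cases, $x'$ is a closest vertex to~$x$ in~$F(y,[\alpha-1])$.
To see that they are adjacent, we apply Lemma~\ref{lem:fiber} with $K=[\alpha-1]$.
If $f=0$, then $b=x$, and we take $(a,S,j,c):=(y,[\beta],\beta,x)$, using~\eqref{eq:apex}.
If $f=1$, then $y_{\gamma+1}=b_{\gamma+1}\neq x_{\gamma+1}$, and we take $(a,S,j,c):=(x,[\gamma+1],\gamma+1,y)$, using~(V2).

By~\eqref{eq:partition}, it remains to visit the three sets
\[ X(x',[1,\alpha-1])=F(y,[\alpha-1])-x',\qquad X(b,[\alpha,\beta-1]),\qquad X(b,[\beta+1,\gamma]), \]
each of which is smaller than~$X(b,[\alpha,\gamma])$.
Step~W6 pushes one entry for each of them that is nonempty, and these entries are popped in the order shown.
We verify in turn that each entry is valid and describes the intended set when it is popped, so that induction applies to it.
Below, $b$, $y$ and~$z$ keep their values from the first iteration of the phase.

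\emph{The fiber.}
This entry is popped when the current vertex is~$x'$.
The vertices $y$ and~$z$ lie in~$F(x',[\alpha-1])$ and differ at position~$k\in[\alpha-1]$.
One of them differs from~$x'$ there, so (V1) holds.

\emph{The inner part.}
When this entry is popped, the current vertex~$x''$ lies in~$F(y,[\alpha-1])$, and since the push only coordinates within~$[\alpha-1]$ have been relabeled.
Hence the string $x''\oplus[\alpha,\beta]$ computed in step~W3 agrees with~$b$ on~$[\alpha,n]$.
So the entry describes the set~$X(b,[\alpha,\beta-1])$, and the vertex found by \probe{} witnesses~(V1).
Condition~(V2) reads $F(x'',[\beta-1])=F(x'',[\alpha-1])$, which is~\eqref{eq:apex}.

\emph{The outer part.}
When this entry is popped, the current vertex lies in the fiber or the inner part, so it agrees with~$b$ on~$[\beta+1,n]$.
Since the push, only coordinates within~$[\beta-1]$ have been relabeled.
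So the entry describes the set~$X(b,[\beta+1,\gamma])$, and again the vertex found by \probe{} witnesses~(V1).

All relabelings in these phases take place within~$[\gamma]$, which completes the induction.
\end{proof}

\section{From queries to delay}
\label{sec:opt}

The two kinds of queries mentioned in the introduction are the following problems.
The second one is from~\cite{MM24}.
\begin{enumerate}[leftmargin=15mm,itemsep=2pt,topsep=3pt]
\item[\fbox{\AV}] Given $x\in X$ and $I\seq[n]$, return any vertex of $F(x,I)-x$, or report that there is none.
\item[\fbox{\LOP}] Given $a\in\{0,1\}^n$, $I\seq[n]$ and $w\in W^n$, return a vertex $v\in F(a,I)$ that minimizes~$w\cdot v$, or report that $F(a,I)=\emptyset$.
Here $W\seq\mathbb{R}$ is the \emph{weight set}.
\end{enumerate}

\begin{lemma}
\label{lem:LOP}
For $a,b\in\{0,1\}^n$ and $I,J\seq[n]$, the quantity $|\Delta(b,v)\cap J|$ can be minimized or maximized over $v\in F(a,I)$ by one \LOP{} query with weight set $\{-1,0,+1\}$.
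An \AV{} query can be answered by one \LOP{} query with weight set $\{-1,+1\}$.
\end{lemma}

\begin{proof}
Up to an additive constant, $|\Delta(b,v)\cap J|$ equals $\sum_{i\in J}(1-2b_i)v_i$.
For the second statement, maximize $d(x,v)$ over~$F(x,I)$, which is the case $J=[n]$.
The maximum is positive if and only if $F(x,I)\neq\{x\}$.
\end{proof}

\subsection{Main results}

The space bounds below do not include the space used for answering a query.

\begin{theorem}
\label{thm:main}
Let $X\seq\{0,1\}^n$, and suppose that problem~\AV{} can be solved in time $t_{\AV}=\Omega(n)$.
For every $\tx\in X$, Algorithm~\textup{B} computes a Hamilton path on the skeleton of~$\conv(X)$ that starts at~$\tx$, using exactly $2|X|-1$ \AV{} queries and storing $\cO(n)$ bitstrings.
Its amortized delay is~$\cO(t_{\AV})$.

Within the same bounds, the visits can be scheduled so that at most $n+1$ queries precede the first visit, and at most two queries and time~$\cO(t_{\AV})$ separate consecutive visits.
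The same statements hold with \LOP{} queries with weight set $\{-1,+1\}$ in place of \AV{} queries.
\end{theorem}

\begin{proof}
Correctness is Theorem~\ref{thm:algoB}.
The queries are the executions of step~B2, and the work between two of them takes time~$\cO(n)$.
The sets~$I$ on the stack have size less than~$n$, and their sizes strictly decrease from bottom to top, so $|U|\leq n$.

Every negative answer leads to a visit, and every positive answer to a push.
At the $k$th visit there have been $k-1$ pops, so the number of queries up to this point is
\begin{equation}
\label{eq:count}
k+(k-1+|U|)\in[2k-1,\,2k-1+n].
\end{equation}
At the last visit the stack is empty, which gives the total~$2|X|-1$.

For the second part, let step~B4 append~$x$ to a queue.
Release the $k$th vertex after the answer to query number $2k-1+n$ has been processed, and empty the queue when the algorithm stops.
By the upper bound in~\eqref{eq:count}, each vertex is available in time.
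By the lower bound, it waits for at most~$n$ queries, so the queue holds $\cO(n)$ bitstrings.
The last statement follows from Lemma~\ref{lem:LOP}.
\end{proof}

Any algorithm that lists~$F(x,I)$ answers an \AV{} query once it has produced two vertices or has stopped.
Consequently, if these faces can be listed in \emph{some} order with worst-case delay $t=\Omega(n)$, then $X$ can be listed along a Hamilton path with amortized delay~$\cO(t)$.
In particular, we obtain the following characterization.

\begin{corollary}
\label{cor:equiv}
For every class of implicitly given sets $X\seq\{0,1\}^n$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep,topsep=3pt]
\item Problem~\AV{} can be solved in polynomial time.
\item Given $x\in X$ and $I\seq[n]$, the set~$F(x,I)$ can be listed with polynomial worst-case delay.
\item Given $x\in X$ and $I\seq[n]$, a Hamilton path on the skeleton of~$\conv(F(x,I))$ that starts at~$x$ can be computed with polynomial worst-case delay and polynomial space.
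\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (iii) implies~(ii), and we have just seen that (ii) implies~(i).
Theorem~\ref{thm:main}, applied to~$F(x,I)$, shows that (i) implies~(iii).
\end{proof}

If optimization is available, then the preprocessing and the queue can be dispensed with.

\begin{theorem}
\label{thm:worst}
Let $X\seq\{0,1\}^n$, and suppose that problem~\LOP{} with weight set $\{-1,0,+1\}$ can be solved in time $t_{\LOP}=\Omega(n)$.
For every $\tx\in X$, Algorithm~\textup{W} computes a Hamilton path on the skeleton of~$\conv(X)$ that starts at~$\tx$ with worst-case delay~$\cO(t_{\LOP})$, using $\cO(n)$ words of $\cO(\log n)$ bits.
It can be implemented with one query before the first visit, at most four queries between consecutive visits, and none after the last visit.
\end{theorem}

\begin{proof}
Correctness is Theorem~\ref{thm:algoW}.
The intervals on the stack are nonempty, pairwise disjoint, and increasing from top to bottom, because an iteration replaces the top interval~$[\alpha,\gamma]$ by disjoint subintervals of~$[\gamma]$ in this order.
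Hence $|U|\leq n$, which gives the space bound.
Apart from the queries, an iteration takes time~$\cO(n)$.

We count queries using Lemma~\ref{lem:LOP}.
A call $\probe(b,[\alpha,\gamma],f)$ takes one query, which maximizes $|\Delta(b,v)\cap[\alpha,\gamma]|$ over~$F(b,[\gamma])$.
Step~W4 takes one query, which minimizes the same function over $F(b\oplus\{j\},[\gamma]-j)$.
Step~W5 takes no query if~$\alpha=1$, one query if $\alpha>1$ and~$k=0$, and two queries if~$k>0$.
Accordingly, an iteration makes three, four or five queries.

An iteration with five queries leaves $([1,\alpha-1],k,0)$ on top of the stack, so it is followed by an iteration with three queries.
Its new vertex is already known after step~W5, and we visit it between the two calls to \probe{} instead of after them.
This shifts one query past the visit, and turns the counts five and three into four and four.
\end{proof}

\subsection{Comparison to the algorithm from~\texorpdfstring{\cite{FHM26}}{Fink et al.}}

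The algorithm of~\cite{FHM26} spends three queries per vertex on locating the positions at which a prefix can be changed, and one on finding a closest vertex.
Algorithm~B saves one query by splitting along whichever coordinate it finds first, and another one by using Lemma~\ref{lem:pyramid} instead of minimizing a distance.
In return it stores more, and it may use polytope edges of larger Hamming length.
Only the first saving is at odds with the genlex property, as the next result shows.

\begin{theorem}
\label{thm:genlex}
For every $X\seq\{0,1\}^n$ and $\tx\in X$, a genlex Hamilton path on the skeleton of~$\conv(X)$ that starts at~$\tx$ can be computed in polynomial space with $2|X|-1$ \LOP{} queries with weight set $\{\pm2^i\mid i\in[n]\}$, or with at most $3|X|-2$ \LOP{} queries with weight set $\{-1,0,+1\}$.
\end{theorem}

\begin{proof}
Run Algorithm~B so that $j$ is always the largest position on which the current face is not constant.
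The faces that occur are then exactly the nonempty sets consisting of all vertices with a given suffix.
Each of them is visited consecutively, so the path is genlex.
With the weights $w_i=2^i(2y_i-1)$, a minimizer~$z$ over~$F(y,I)$ maximizes $\sum_{i\in\Delta(y,z)}2^i$.
So either $z=y$ and $F(y,I)=\{y\}$, or $j=\max\Delta(y,z)$ is as required.
This proves the first bound.

For the second bound, store with each face the set~$Y$ of its vertices found so far.
For the current face, let $\beta$ be the largest position on which $Y$ is not constant, with $\beta:=0$ if $Y=\{y\}$.
Maximize $|\Delta(y,v)\cap[\beta+1,n]|$ over~$F(y,I)$.
If the maximum is positive, add the maximizer to~$Y$ and repeat.
This finds a new vertex, so it happens at most $|X|-1$ times overall.
If the maximum is zero, then either $\beta=0$ and $F(y,I)=\{y\}$, or we can split with $j=\beta$ and a suitable~$z\in Y$.
This happens $2|X|-1$ times.
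Each addition to~$Y$ increases~$\beta$, so at most $n$ vertices are found per face.
Every unvisited vertex found by a query was found in one of the at most~$n+1$ nested faces leading to the current face, so $\cO(n^2)$ bitstrings are stored.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

In this section, an algorithm receives~$n$ and a vertex~$\tx$, and it accesses~$X$ only through queries.
It must be correct for every $X\seq\{0,1\}^n$ that contains~$\tx$ and for all correct answers to its queries.
Its time and space are not restricted.

With real weights we may ignore prescriptions.
Indeed, given a \LOP{} query $(a,I,w)$, add the term $M\sum_{i\notin I}|v_i-a_i|$ with $M>\sum_i|w_i|$ to the objective function.
A minimizer over all of~$X$ then either lies in~$F(a,I)$ and answers the query, or it shows that $F(a,I)=\emptyset$.
Our adversaries maintain a subcube in which further vertices may be hidden, and they halve its dimension with every query.

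\begin{lemma}
\label{lem:halve}
Let $a\in\{0,1\}^n$, $w\in\mathbb{R}^n$, and let $I\seq[n]$ have even size.
There is a set $I'\seq I$ of size~$|I|/2$ with the following two properties:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep,topsep=3pt]
\item The minimum of~$w\cdot v$ over~$Q(a,I')$ is attained at~$a$ or at~$a\oplus I'$.
\item For some $a'\in\{a,a\oplus I\}$, the minimum of~$w\cdot v$ over~$Q(a',I')$ is attained at~$a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Flipping bit~$i$ away from~$a_i$ changes the objective by $c_i:=(1-2a_i)w_i$, and flipping it back changes it by~$-c_i$.
Choose~$I'$ so that the numbers~$c_i$, $i\in I'$, are all nonnegative or all nonpositive.
In the first case, $a$ works in~(i) and~(ii).
In the second case, $a\oplus I'$ works in~(i), and $a\oplus I$ works in~(ii).
\end{proof}

\subsection{The total number of queries}

\begin{theorem}
\label{thm:lower}
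Consider a deterministic algorithm that lists~$X$ in an arbitrary order and then stops.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep,topsep=3pt]
\item If it uses \LOP{} queries with arbitrary real weights, then for all $N\geq1$ and $n\geq4^{N-1}$ there is a set $X\seq\{0,1\}^n$ of size~$N$ on which it can be forced to make $2N-1$ queries.
\item If it uses \AV{} queries, then it makes at least $2|X|-1$ queries when $X$ is the set of all bitstrings of length~$n\geq1$ with an even number of~1s.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $T:=2N-2$.
We answer the first $T$ queries, adding dummy queries if the algorithm stops earlier.
We construct sets $X_0\seq\cdots\seq X_T$ and subcubes $Q_0\supseteq\cdots\supseteq Q_T$ such that $Q_t$ has dimension~$2^{T-t}$ and $X_t\setminus X_{t-1}\seq Q_t$.
Moreover, $X_t\cap Q_t$ will be a single point if $t$ is even, and a pair of antipodal points of~$Q_t$ if $t$ is odd.
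Start with $X_0:=\{\tx\}$ and any subcube $Q_0\ni\tx$ of dimension $2^T=4^{N-1}$.

Let $w$ be the weight vector of the $t$th query.
Write $Q_{t-1}=Q(a,I)$ with $a\in X_{t-1}$, and let $I'$ and~$a'$ be as in Lemma~\ref{lem:halve}.
\begin{itemize}[noitemsep,topsep=3pt]
\item If $t$ is odd, then $X_{t-1}\cap Q_{t-1}=\{a\}$.
We set $Q_t:=Q(a,I')$ and $X_t:=X_{t-1}+(a\oplus I')$.
\item If $t$ is even, then $X_{t-1}\cap Q_{t-1}=\{a,a\oplus I\}$.
We set $Q_t:=Q(a',I')$ and $X_t:=X_{t-1}$.
\end{itemize}
As $\emptyset\neq I'\subsetneq I$, the stated properties are preserved, and every odd step adds a new point.
By Lemma~\ref{lem:halve}, the minimum of~$w\cdot v$ over~$Q_t$ is attained at a point of~$X_t$.
We answer with a minimizer over~$X_t$, which is thus a minimizer over $X_t\cup Q_t\supseteq X_T\cup Q_T$.

In the end $|X_T|=N$, and the 1-dimensional cube~$Q_T$ contains a point $u\notin X_T$.
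All $T$ answers are correct both for~$X_T$ and for~$X_T+u$.
So on input $X=X_T$ the algorithm cannot stop after at most~$T$ queries.

(b) Every vertex other than~$\tx$ must be returned by some query, since otherwise the same answers are correct after deleting it.
This accounts for $|X|-1$ positive answers.
Every string with an odd number of~1s must lie in the subcube~$Q(x,I)$ of a query with a negative answer, since otherwise the same answers are correct after adding it.
Such a subcube contains only one element of~$X$, so it has dimension at most~1 and contains at most one odd string.
Hence there are at least $2^{n-1}=|X|$ negative answers.
\end{proof}

\subsection{The worst-case delay}

\begin{theorem}
\label{thm:log}
Let $n\geq4$ and $\tx=0^n$, and consider deterministic algorithms whose output starts with~$\tx$.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep,topsep=3pt]
\item An algorithm that computes a genlex listing of~$X$ by \LOP{} queries with arbitrary real weights can be forced to make $\lfloor\log_2n\rfloor-1$ queries before its second visit.
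\item An algorithm that computes a Hamilton path on the skeleton of~$\conv(X)$ by \AV{} queries can be forced to make $\lceil\log_2n\rceil$ queries before its second visit.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $T:=\lfloor\log_2n\rfloor-2$ and $X_0:=\{\tx\}$, and let $I_0\seq[n]$ have size $2^{T+2}-2$.
We again add dummy queries if necessary.
For the $t$th query, $t\leq T$, apply Lemma~\ref{lem:halve} with $a=\tx$ and $I=I_{t-1}$.
Set $X_t:=X_{t-1}+(\tx\oplus I')$ and $I_t:=I'-\max I'$, so that $|I_t|=2^{T+2-t}-2$.
Answer with a minimizer over~$X_t$.
By part~(i) of the lemma, it is also a minimizer over $X_t\cup Q(\tx,I_t)$, and this set contains all points added later.

In the end $|I_T|=2$, and for both $j\in I_T$ all answers are correct for $X=X_T+(\tx\oplus\{j\})$.
Every element of $X_T-\tx$ has a~1 at a position larger than~$\max I_T$.
Hence $\tx$ and $\tx\oplus\{j\}$ are the only elements of~$X$ with the suffix~$0^{n-j}$, and a genlex listing must continue with~$\tx\oplus\{j\}$.
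So $T$ queries do not determine the second vertex.

(b) For $k\in[n]$, let $Z_k$ consist of~$\tx$ and all strings with at least $k$ ones.
If $v$ has $\ell>k$ ones, then the point $(1-1/\ell)v$ on the segment from~$\tx$ to~$v$ is the average of the $\ell$ vertices obtained from~$v$ by turning one~1 into a~0.
These differ from $\tx$ and~$v$, so the segment is not an edge.
Thus every neighbor of~$\tx$ in~$\conv(Z_k)$ has exactly $k$ ones, and the second vertex of the path determines~$k$.

Given a query $(x,I)$, where we may assume $I\neq\emptyset$, fix a string $v\in Q(x,I)-x$ with the largest number of ones, independently of~$k$.
If $v\in Z_k$, answer~$v$.
Otherwise, no string of $Q(x,I)-x$ other than~$\tx$ can lie in~$Z_k$, so the correct answer is unique and depends only on the query.
Each query thus has at most two possible answers as $k$ varies, and distinguishing the $n$ values of~$k$ takes at least $\log_2n$ queries.
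\end{proof}

\section{Applications}
\label{sec:appl}

Theorem~\ref{thm:worst} applies wherever the main theorem of~\cite{FHM26} does.
For example, let a 0/1-polytope be given by linear inequalities, and let $t_{\mathrm{LP}}$ be the time needed to find an optimal vertex when some variables are fixed.
Then its vertices can be listed along a Hamilton path with worst-case delay~$\cO(t_{\mathrm{LP}})$ and linear extra space.
The earlier worst-case bounds were $\cO(t_{\mathrm{LP}}\,n)$ by Bussieck and L\"ubbecke~\cite{BL98} and $\cO(t_{\mathrm{LP}}\log n)$ by Merino and M\"utze~\cite{MM24}.

Theorem~\ref{thm:main} gains more than a constant factor when \AV{} is easier than~\LOP{}.
In the following, graphs have $\nu$ vertices, $m$ edges and no isolated vertices.

\begin{corollary}
\label{cor:appl}
Given an initial vertex, a Hamilton path on the 0/1-polytope of each of the following families can be computed with the stated amortized delay:
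\begin{enumerate}[label=\textup{(\alph*)},noitemsep,topsep=3pt]
\item the maximum matchings of a graph, in particular its perfect matchings: $\cO(m)$;
\item the satisfying assignments of a 2-CNF formula with $n$ variables and $m$ clauses: $\cO(n+m)$;
\item the minimum vertex covers or the maximum independent sets of a bipartite graph, after computing one maximum matching: $\cO(m)$;
\item the cuts of a graph: $\cO(m)$;
\item the linear extensions of a poset on $\nu$ elements, encoded by one bit per pair: $\cO(\nu^2)$;
\item a family of subsets of~$[n]$ that is closed under taking subsets and has a membership test with running time~$t$: $\cO(nt)$.
\end{enumerate}
The bounds hold in the worst case after the preprocessing described in Theorem~\ref{thm:main}.
\end{corollary}

For~(a) and~(c), combining \cite[Table~1]{MM24} with~\cite{FHM26} gives $\cO(m\sqrt{\nu}\log\nu)$ and $\cO(m\nu)$, respectively.
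In the other four cases \LOP{} is NP-hard in general, as it contains the maximum independent set, maximum cut or feedback arc set problem.
For independent sets, which are a special case of~(b) and~(f), the tailored algorithm of~\cite{CHMV26} remains faster.

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to answer an \AV{} query~$(x,I)$ in the stated time.

(a) Delete the edges prescribed to be~0, and the end vertices of the edges prescribed to be~1.
The face~$F(x,I)$ corresponds to the maximum matchings of the remaining graph, and $x$ gives one of them, say~$M$.
If a vertex~$u$ not covered by~$M$ has a neighbor~$v$, then $v$ is covered, and we exchange its matching edge for~$uv$.
Otherwise $M$ is a perfect matching on the non-isolated vertices.
We then use the algorithm of Gabow, Kaplan and Tarjan~\cite{GKT01}, which, given a graph with a perfect matching, finds a second perfect matching or shows that there is none in linear time.

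(b) Add the prescriptions as unit clauses, and complement variables so that $x=0^n$.
Every clause is now an implication $\neg u\vee v$ or consists of negative literals only.
The true variables of a nonzero solution are closed under implications, so they contain a strongly connected component of the implication digraph that has no outgoing arc.
Setting only this component to true is a solution as well.
Hence it suffices to test whether some such component contains the variable set of no purely negative clause, which takes linear time.

(c) Let $M$ be a maximum matching.
By K\H{o}nig's theorem, a vertex cover is minimum if and only if it contains at most one end of each edge of~$M$ and no vertex missed by~$M$.
These conditions and the covering conditions form a 2-CNF formula, so (b) applies.
Maximum independent sets are the complements of minimum vertex covers.

(d) Cuts are closed under symmetric difference, so we need a nonempty cut contained in~$I$.
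Such a cut exists if and only if some edge of~$I$ joins two different components of the graph obtained by deleting the edges in~$I$.
In this case, take the edges that leave one of these two components.

(e) If $y\in F(x,I)-x$, then some two elements that are consecutive in~$x$ appear in the opposite order in~$y$.
They are incomparable, and their pair belongs to~$I$.
Conversely, transposing any two consecutive elements of~$x$ with these two properties gives a vertex of~$F(x,I)-x$.

(f) If $x_i=1$ for some $i\in I$, return $x\oplus\{i\}$.
Otherwise every vertex of $F(x,I)-x$ is a superset of $x\oplus\{i\}$ for some $i\in I$, so it suffices to test these at most~$n$ sets.
\end{proof}

\section{Open questions}
\label{sec:open}

Theorem~\ref{thm:lower}~(a) does not exclude an algorithm that makes $(2-\varepsilon)|X|+\operatorname{poly}(n)$ \LOP{} queries, and it does not cover randomized algorithms.
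The constant cannot be smaller than~1, as every vertex other than~$\tx$ must be returned by some query.
What is the optimal constant when $|X|$ is superpolynomial in~$n$?

A worst-case delay of one query would allow only $|X|+1$ queries in total, which contradicts Theorem~\ref{thm:lower} for $|X|\geq3$.
Can the four queries in Theorem~\ref{thm:worst} be reduced to two without preprocessing?

\end{document}
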